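# A short proof that recognizing leaf powers and pairwise compatibility graphs is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupré la Tour, Lafond and Ndiaye proved that recognizing generalized leaf powers of order $q$ is NP-complete for every fixed $q\ge 1$. This covers leaf powers, pairwise compatibility graphs (PCGs) and multi-interval PCGs. We give a much shorter proof, starting from the classical Betweenness problem. Its core is a graph, defined by three adjacency rules, that is a leaf power exactly when a given list of quartets is compatible. The only metric inequality used is the triangle inequality. A small variation shows that recognizing leaf powers is NP-complete even on split graphs.

## 1. Introduction

Graphs are finite and simple and have at least two vertices. In a tree with positive edge lengths, $[u,v]$ denotes the path between nodes $u$ and $v$, and $\operatorname{dist}(u,v)$ denotes its length. Two paths are *disjoint* if they share no node.

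A *$q$-root* of a graph $G$ is a tree with positive edge lengths and leaf set $V(G)$, together with thresholds $\theta_1<\dots<\theta_q$, such that distinct vertices $u,v$ are adjacent if and only if
$$N(u,v)=\#\{i:\operatorname{dist}(u,v)\le\theta_i\}$$
is odd. Graphs that have a $q$-root are the *generalized leaf powers of order $q$*, and they form the class $\mathrm{GLP}(q)$ [1].

For $q=1$, adjacency means $\operatorname{dist}(u,v)\le\theta_1$, and we obtain the *leaf powers* [7]. The class $\mathrm{GLP}(2)$ consists of the PCGs, and $\mathrm{GLP}(2k)$ of the $k$-interval PCGs.

**Theorem** (Dupré la Tour, Lafond and Ndiaye [1]). *For every fixed $q\ge1$, deciding whether a graph belongs to $\mathrm{GLP}(q)$ is NP-complete.*

### Previous work

The proof in [1] is, to my knowledge, the only one so far. For $q=1$ it reduces from Triangle Ordinal Clustering, a problem about fitting tree metrics whose hardness is a separate theorem of Shah and Farach-Colton [9]. The reduction duplicates the elements, extends the given order to the duplicates, and adds quadratically many witness vertices. Its analysis needs two lemmas derived from the four-point condition and four further claims, two of which are case analyses of distances. Membership in NP is proved by perturbation, Cramer's rule and Hadamard's inequality, which also yield a bound on leaf rank that we do not address.

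Quartet compatibility, proved NP-complete by Steel [10], is a more natural starting point. Lafond [5], extending Nevries and Rosenke [6], showed that suitable pairs of paths in a graph force quartets in its roots, and noted that hardness does not immediately transfer. According to [1], this route had "apparently failed to lead to a hardness proof for leaf powers".

The authors of [1] later reduced quartet compatibility to recognizing sim-width $1$ [2]. We use the same vertex set and the same two paths per quartet as that reduction. Their graph, however, joins the gadgets of different quartets completely. It therefore has an induced $4$-cycle, and is not a leaf power, as soon as there are two quartets.

### What is new

The new idea is a way of joining the gadgets so that they do not interfere. The vertices for the $t$-th quartet get *levels* $t$ and $-t$, and two vertices are joined whenever their levels have a positive sum. In the root we construct, the levels determine distances at a coarse scale. The shape of the tree matters only when two levels sum to zero, and this happens only within a single quartet. The result is Proposition 2, which replaces the entire main reduction of [1].

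The other steps are short, and we prove them in full:

- Section 3 derives the hardness of quartet compatibility from Betweenness by a variant of Steel's reduction. Thus no hardness result about trees is assumed.
- Section 4 passes from $q$ to $q+1$, using the construction of [1].
- Section 5 proves membership in NP by extending the known linear programming argument for $q=1$ (see [1, 3]) to all $q$.

We use only two external results. The first is that feasibility of a rational system of linear inequalities is decidable in polynomial time [4]. The second is that the following problem is NP-complete [8].

> **Betweenness.** Given a finite set $S$ and a list of ordered triples $(a,b,c)$ of distinct elements of $S$, is there a linear order on $S$ in which $a<b<c$ or $c<b<a$ for every triple in the list?

## 2. From quartets to leaf powers

We start with a known observation [5, 6].

**Lemma 1.** *Let $u,v,x,y$ be nodes of a tree. If $\operatorname{dist}(u,v)$ and $\operatorname{dist}(x,y)$ are at most $\theta$, while $\operatorname{dist}(u,x)$ and $\operatorname{dist}(v,y)$ exceed $\theta$, then $[u,v]$ and $[x,y]$ are disjoint.*

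*Proof.* If a node $p$ lay on both paths, the triangle inequality through $p$ would give
$$2\theta<\operatorname{dist}(u,x)+\operatorname{dist}(v,y)\le \operatorname{dist}(u,v)+\operatorname{dist}(x,y)\le2\theta. \qquad\square$$

A *quartet* on a finite set $X$ is an expression $ab|cd$, where $a,b,c,d\in X$ are distinct. A tree *displays* $ab|cd$ if $[a,b]$ and $[c,d]$ are disjoint. A list of quartets is *compatible* if some tree with leaf set $X$ displays all of them.

**The graph $G(Q)$.** Let $Q$ be a list of $m\ge1$ quartets on $X$, and put $M=m+1$. Each vertex has the form $x_i$, with a *label* $x\in X$ and an integer *level* $i$. The vertices are:

- for each $x\in X$, the *anchor* $x_{-M}$;
- for each $t=1,\dots,m$, the four vertices $a_t,\ b_{-t},\ c_t,\ d_{-t}$, where $ab|cd$ is the $t$-th quartet.

Distinct vertices $x_i$ and $y_j$ are adjacent exactly when at least one of the following holds:

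- **(E1)** $x=y$.
- **(E2)** $i+j>0$.
- **(E3)** They form the pair $a_tb_{-t}$ or the pair $c_td_{-t}$, where $ab|cd$ is the $t$-th quartet.

**Proposition 2.** *$G(Q)$ is a leaf power if and only if $Q$ is compatible.*

*Proof.* ($\Rightarrow$) Fix a $1$-root of $G(Q)$, and let $ab|cd$ be the $t$-th quartet. By (E1)–(E3), the following is an induced subgraph of $G(Q)$:
$$
\begin{array}{ccccccc}
a_{-M}&-&a_t&-&b_{-t}&-&b_{-M}\\
&&|&&&&\\
c_{-M}&-&c_t&-&d_{-t}&-&d_{-M}
\end{array}
$$
Take an edge $uv$ of the top row and an edge $u'v'$ of the bottom row. Only one edge joins the rows. So, after swapping $u'$ and $v'$ if necessary, both $uu'$ and $vv'$ are non-edges. By Lemma 1, the tree paths $[u,v]$ and $[u',v']$ are disjoint.

The union of the three tree paths from the top row is connected, so it contains $[a_{-M},b_{-M}]$. Likewise, the union from the bottom row contains $[c_{-M},d_{-M}]$. These two paths are therefore disjoint. Hence the subtree spanned by the anchors, with each $x_{-M}$ renamed $x$, displays every quartet of $Q$.

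($\Leftarrow$) Let $T$ be a tree with leaf set $X$ that displays $Q$. Give its edges positive lengths so small that its distance function $\delta$ is everywhere less than $1/2$.

*Offsets.* We assign a number $\varepsilon(v)\in[0,1/2)$ to each vertex $v$ of $G(Q)$. Anchors get $0$. For the $t$-th quartet $ab|cd$, let $p\in[a,b]$ and $p'\in[c,d]$ be the ends of the shortest path joining these two disjoint paths of $T$. Set
$$\varepsilon(a_t)=\delta(a,p),\quad \varepsilon(b_{-t})=\delta(b,p),\quad \varepsilon(c_t)=\delta(c,p'),\quad \varepsilon(d_{-t})=\delta(d,p').$$
Write $e(x_i,y_j)=\delta(x,y)-\varepsilon(x_i)-\varepsilon(y_j)$. Then $|e|<1$ for every pair of vertices, and
$$e(a_t,b_{-t})=e(c_t,d_{-t})=0,\qquad e(a_t,d_{-t})=e(c_t,b_{-t})=\delta(p,p')>0. \tag{1}$$

*The root.* Join each leaf $x$ of $T$ to a new node $x^*$ by an edge of length $M$. Then attach each vertex $x_i$ to $x^*$ by an edge of length $M-i-\varepsilon(x_i)$. This length lies in $(0,2M]$, because $-M\le i\le M-1$. The resulting tree has leaf set $V(G(Q))$. We claim that it is a $1$-root with threshold $4M$.

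Two vertices with the same label are at distance at most $4M$, as (E1) requires. For $x\ne y$,
$$\operatorname{dist}(x_i,y_j)=4M-(i+j)+e(x_i,y_j).$$

- Suppose $i+j\neq0$. Since $|e|<1$, the distance is at most $4M$ exactly when $i+j>0$. This is (E2).
- Suppose $i+j=0$. Then the pair is one of the four pairs in (1) for some $t$, and the distance is at most $4M$ exactly for $a_tb_{-t}$ and $c_td_{-t}$. This is (E3). $\square$

## 3. From Betweenness to quartets

Given an instance of Betweenness, let $X$ consist of $S$, a copy $s'$ of each $s\in S$, and two further elements $\alpha,\omega$. Let $Q$ consist of the quartets
$$\alpha s\,|\,s'\omega\quad\text{for each } s\in S,$$
$$aa'|bb',\qquad ab|cc',\qquad aa'|bc\qquad\text{for each triple }(a,b,c).$$

**Proposition 3.** *The Betweenness instance has a solution if and only if $Q$ is compatible.*

*Proof.* ($\Rightarrow$) Let $s_1<\dots<s_n$ be a solution. Attach the leaves $\alpha,s_1,s_1',\dots,s_n,s_n',\omega$, in this order, to the successive nodes of a path with $|X|$ nodes. In each quartet of $Q$, both elements of one pair precede both elements of the other. So this tree displays $Q$.

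($\Leftarrow$) Take a tree displaying $Q$, and let $\pi(x)$ be the node of $[\alpha,\omega]$ nearest to $x$. Note that if $\pi(x)\neq\pi(y)$, then $[x,y]$ contains $[\pi(x),\pi(y)]$.

For $s\in S$, the disjoint paths $[\alpha,s]$ and $[s',\omega]$ contain $\pi(s)$ and $\pi(s')$ respectively. Thus $\pi(s)\ne\pi(s')$, and so $\pi(s)\in[s,s']$. Now consider a triple $(a,b,c)$.

- The quartet $aa'|bb'$ gives $\pi(a)\neq\pi(b)$.
- The quartet $ab|cc'$ then gives $\pi(c)\notin[\pi(a),\pi(b)]$. In particular, $\pi(b)\ne\pi(c)$.
- The quartet $aa'|bc$ then gives $\pi(a)\notin[\pi(b),\pi(c)]$.

So the three nodes are distinct, and $\pi(b)$ is the middle one on $[\alpha,\omega]$. Ordering $S$ by the position of $\pi(s)$ along this path, with ties broken arbitrarily, gives a solution. $\square$

## 4. From $q$ to $q+1$

**Proposition 4** ([1]). *Let $H$ be the complement of the disjoint union of two copies $G_1,G_2$ of a graph $G$. Then $G\in\mathrm{GLP}(q)$ if and only if $H\in\mathrm{GLP}(q+1)$.*

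*Proof.* Adding or removing a threshold that is at least as large as every leaf-to-leaf distance changes each $N(u,v)$ by one. It therefore complements the represented graph.

($\Rightarrow$) Take two copies of a $q$-root of $G$. Subdivide an edge in each, and join the two new nodes by an edge longer than $\theta_q$. This is a $q$-root of the disjoint union of $G_1$ and $G_2$. Adding a sufficiently large threshold gives a $(q+1)$-root of $H$.

($\Leftarrow$) Take a $(q+1)$-root of $H$, with largest threshold $\theta$. Every vertex of $G_1$ is adjacent in $H$ to every vertex of $G_2$, so all these pairs are at distance at most $\theta$.

Suppose that $\operatorname{dist}(u,v)>\theta$ and $\operatorname{dist}(x,y)>\theta$ for some $u,v\in V(G_1)$ and $x,y\in V(G_2)$. By Lemma 1, $[u,x]$ and $[v,y]$ are disjoint, so some tree edge separates $\{u,x\}$ from $\{v,y\}$. This edge lies on both $[u,y]$ and $[v,x]$. But these two paths are also disjoint by Lemma 1, a contradiction.

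Hence in one copy, say $G_1$, all distances are at most $\theta$. The subtree spanned by $V(G_1)$ is a $(q+1)$-root of the complement of $G_1$. Removing $\theta$ makes it a $q$-root of $G_1$. $\square$

## 5. Proof of the Theorem

**Hardness.** Take a Betweenness instance with $n$ elements and $r$ triples. Apply Proposition 3, then Proposition 2, and then Proposition 4 a total of $q-1$ times. For fixed $q$ this takes polynomial time. It produces a graph with $2^{q-1}(6n+12r+2)$ vertices that belongs to $\mathrm{GLP}(q)$ if and only if the instance has a solution.

**Membership in NP.** If $G$ has a $q$-root, then suppressing nodes of degree two gives one with fewer than $2|V(G)|$ nodes. The certificate is this tree without its edge lengths, together with the numbers $N(u,v)\in\{0,\dots,q\}$.

The verifier checks that $N(u,v)$ is odd exactly for the edges of $G$. It then tests the feasibility of the following linear system. The unknowns are the thresholds $\theta_i$ and the lengths $w_f$ of the tree edges $f$, and $u,v$ range over distinct vertices of $G$:
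$$
\begin{aligned}
w_f&\ge1 &&\text{for every } f,\\
\theta_{i+1}&\ge\theta_i+1&&\text{for } 1\le i<q,\\
\textstyle\sum_{f\in[u,v]}w_f&\ge\theta_i+1&&\text{for } 1\le i\le q-N(u,v),\\
\textstyle\sum_{f\in[u,v]}w_f&\le\theta_i&&\text{for } q-N(u,v)<i\le q.
\end{aligned}
$$
Any solution gives a $q$-root of $G$. Conversely, the $q$-root from which the certificate was taken becomes a solution when its lengths and thresholds are multiplied by a large enough constant. This completes the proof. $\blacksquare$

## 6. Two by-products

This section is not needed for the Theorem.

A *$k$-leaf power* is a graph having a $1$-root with unit edge lengths and threshold $k$. The next statement is proved in [1] by inspecting the reduction of [9]. Here it can be read off from the construction.

**Corollary 5.** *Given a graph $G$ and an integer $k$ in unary, deciding whether $G$ is a $k$-leaf power is NP-hard.*

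*Proof.* Take $Q$ from Section 3, and put $L=2|X|+3$ and $k=4ML$. If the Betweenness instance has no solution, then $G(Q)$ is not a leaf power at all.

Otherwise, every path in the tree built in Proposition 3 has at most $|X|+1$ edges. So in Proposition 2 we may give each edge of $T$ length $1/L$. Multiplying the resulting root by $L$ makes all lengths integers and the threshold $k$. Subdividing into unit edges shows that $G(Q)$ is a $k$-leaf power. $\square$

A graph is *split* if its vertices can be partitioned into a clique and an independent set. The following strengthening appears to be new.

**Corollary 6.** *Recognizing leaf powers is NP-complete even on split graphs.*

*Proof.* Add to $G(Q)$ a vertex $x_0$ of level $0$ for each $x\in X$. Let $K$ be the set of vertices of nonnegative level, and let $I$ be the rest. Define a split graph $G'$ by making $K$ a clique, making $I$ independent, and using (E1)–(E3) between $K$ and $I$. By Proposition 3 and Section 5, it suffices to show that $G'$ is a leaf power if and only if $Q$ is compatible.

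Suppose $Q$ is compatible. Build the tree of Proposition 2, with $\varepsilon(x_0)=0$. The same calculation shows that the threshold $4M$ is correct for all pairs between $K$ and $I$. Now add a large constant $C$ to the threshold and to the pendant edge of each vertex of $I$. Pairs between $K$ and $I$ remain correct. Distances within $K$ are unchanged, so they are below the new threshold. Distances within $I$ grow by $2C$, so they exceed it. This gives a $1$-root of $G'$.

Conversely, take a $1$-root of $G'$. For the $t$-th quartet $ab|cd$, consider the two paths
$$a_0,\ a_{-M},\ a_t,\ b_{-t},\ b_0\qquad\text{and}\qquad c_0,\ c_{-M},\ c_t,\ d_{-t},\ d_0$$
in $G'$. Both alternate between $K$ and $I$, and no edge between $K$ and $I$ joins one path to the other. So Lemma 1 applies to any edge of the first together with any edge of the second. As in Proposition 2, the tree paths $[a_0,b_0]$ and $[c_0,d_0]$ are disjoint. Hence the subtree spanned by the vertices $x_0$, with each $x_0$ renamed $x$, displays $Q$. $\square$
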